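\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[One-sided approximation]
{One-sided approximation by way of\\ a Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a subgroup $H$ of a partially ordered abelian group with order
unit, and assume that its affine representation spans a
finite-dimensional space. Handelman and Roy proved that the elements of
$H$ admit one-sided approximations by elements of $mH$ exactly when a
certain face of the trace space contains no trace mapping $H$ onto a
nonzero discrete group. We give a short proof. If approximation fails,
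the one-sided distance to $H$ is a nonconstant periodic function, and any
nonzero frequency occurring in its Fourier series yields such a trace.
The argument needs no induction and does not use Kronecker's theorem,
which it also proves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In what follows, $m\ge 2$ is an integer, $x\cdot y$ is the standard scalar
product on $\bR^n$, and $\|x\|$ is the associated norm. The linear span of
a subgroup $H$ of a real vector space is written $\bR H$. One form of
Kronecker's approximation theorem reads as follows.

\begin{thmA}[Kronecker]
A subgroup $H$ of $\bR^n$ is dense in $\bR H$ if and only if every linear
functional on $\bR^n$ maps it to $\{0\}$ or to a dense subgroup of $\bR$.
\end{thmA}

Handelman and Roy \cite{HR} found the analogue for approximation from one
side. They say that $H$ satisfies $(B_m)$ if, given $h\in H$ and
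$\epsilon>0$, one can find $h'\in H$ such that no coordinate of $h-mh'$ is
less than $-\epsilon$. Write $K_n$ for the simplex whose vertices are the
$n$ coordinate functionals on $\bR^n$.

\begin{thmB}[Handelman--Roy]
Let $H$ be a subgroup of $\bR^n$, and let $F$ be the face of $K_n$
generated by those of its elements that vanish on $H$. Then $(B_m)$ holds
for $H$ if and only if each $\tau\in F$ maps $H$ to $\{0\}$ or to a dense
subgroup of $\bR$.
\end{thmB}

This is a special case of their main result, \cite[Theorems 3.1 and
5.2]{HR}, which we prove in full. Its terms are explained in section
\ref{sec:traces}. (References to \cite{HR} are to the arXiv version.)

\begin{thmC}[Handelman--Roy]
Let $(G,u)$ be a partially ordered abelian group with order unit, $H$ a
subgroup of $G$, and $F$ the face of $S(G,u)$ generated by the normalized
traces that vanish on $H$. Consider the condition
\begin{itemize}
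\item[$(D)$] for each $\tau\in F$, the group $\tau(H)$ is $\{0\}$ or is
dense in $\bR$.
\end{itemize}
If $H$ satisfies $(B_m)$ for some $m\ge2$, then $(D)$ holds. Conversely,
if $(D)$ holds and $\bR\widehat H$ has finite dimension, then $H$
satisfies $(B_m)$ for every $m\ge 2$.
\end{thmC}

The dimension hypothesis is met when $S(G,u)$ is finite-dimensional or $H$
has finite rank, and it cannot be omitted \cite[Section 6]{HR}.

The first implication is easy. In section \ref{sec:nec}, we repeat the
argument of \cite{HR}, which derives from Bezuglyi and Handelman
\cite[Proposition B.4]{BeH}. The difficulty lies in the converse. Its
proof in \cite{HR}, the only one known to us, splits a Euclidean space
along a face, and then combines Kronecker's theorem, a covering argument
and an induction on the dimension, through six lemmas. It also involves a
separate treatment of the case $F=\emptyset$, a reduction to $G=H+\bZ u$
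by the extension theorem for traces, and a passage from $m=2$ to general
$m$.

All of these steps are avoided here. In section \ref{sec:aux}, we prove a
variant of \cite[Proposition 4.1]{HR} by estimating one Fourier
coefficient of the one-sided distance to a subgroup. The point is that an
increment of a periodic function has mean zero, so that an upper bound on
the increment already controls its Fourier coefficients in absolute value.
In section \ref{sec:suf}, a choice of coordinates turns this result into
the converse in Theorem C, and we also recover Theorem A.

The use of exponentials to prove Kronecker's theorem goes back to Weyl
\cite{W}, and bounding a Fourier coefficient by comparing a function with
its translates is a textbook device \cite[Chapter I]{Ka}. For the group
$\bZ^n$, the result of section \ref{sec:aux} says that certain convex sets
without lattice points have finite width in a rational direction. This
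case also follows from Khinchin's flatness theorem \cite{Kh}, or from
Lov\'asz's description of maximal lattice-free convex sets, proved in
\cite{BCCZ} and \cite{Av}. Fourier analysis is an established tool in that
subject as well, notably in the work of Banaszczyk \cite{Ba}. We use none
of those theorems. What we believe to be new is the argument of section
\ref{sec:aux}, which treats asymmetry and non-discrete groups at once.

\section{Traces, faces, and condition $(B_m)$}
\label{sec:traces}

Fix an abelian group $G$ with a translation invariant partial order and an
\emph{order unit} $u$. This means that $u>0$ and that each element of $G$
lies between $-Nu$ and $Nu$ for some positive integer $N$. The
\emph{normalized traces} are the order-preserving homomorphisms
$\tau\colon G\to\bR$ with $\tau(u)=1$. They form a convex subset
$S=S(G,u)$ of $\bR^G$, which is compact by Tychonoff's theorem
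\cite[Proposition 6.2]{G}. Each $g\in G$ defines a continuous affine
function $\widehat g$ on $S$ by $\widehat g(\tau)=\tau(g)$. Inequalities
between functions on $S$ are meant pointwise.

Fix also a subgroup $H$ of $G$, and put
$\widehat H=\{\widehat h\mid h\in H\}$. The condition to be studied is
\begin{itemize}
\item[$(B_m)$] given $h\in H$ and $\epsilon>0$, some $h'\in H$ satisfies
$\widehat h-m\widehat{h'}\ge-\epsilon$.
\end{itemize}
For $G=\bR^n$ with the coordinatewise order and $u=(1,\dots,1)$, we have
$S=K_n$, and this is the condition of the introduction. Thus Theorem C
contains Theorem B.

A \emph{face} of $S$ is a convex subset, possibly empty, that contains
$\tau_1$ and $\tau_2$ whenever it contains
$\lambda\tau_1+(1-\lambda)\tau_2$ with $\tau_1,\tau_2\in S$ and
$0<\lambda<1$. Let $Z$ be the set of elements of $S$ that vanish on $H$,
and let $F$ be the face generated by $Z$, that is, the smallest one
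containing it. The following description is standard
\cite[Proposition 5.7]{G}.

\begin{lemma}
\label{lemma:face}
An element $\tau$ of $S$ lies in $F$ if and only if $\tau+\theta\sigma$
vanishes on $H$ for some $\sigma\in S$ and some $\theta>0$.
\end{lemma}

\begin{proof}
The set $F'$ of such $\tau$ is convex and contains $Z$. It is a face: if
$\lambda\tau_1+(1-\lambda)\tau_2+\theta\sigma$ vanishes on $H$, with
$\tau_1,\tau_2\in S$ and $0<\lambda<1$, then division by $\lambda$ or by
$1-\lambda$ shows that $\tau_1,\tau_2\in F'$. So $F\subseteq F'$.
Conversely, if $\tau+\theta\sigma$ vanishes on $H$, then
$(\tau+\theta\sigma)/(1+\theta)\in Z\subseteq F$, whence $\tau\in F$.
\end{proof}

\section{A necessary condition}
\label{sec:nec}

The first half of Theorem C requires no hypothesis on the dimension.

\begin{thm}
\label{thm:nec}
If $H$ satisfies $(B_m)$ for some $m\ge2$, then $(D)$ holds.
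\end{thm}

\begin{proof}
If $(D)$ fails, then $\tau(H)=\delta\bZ$ for some $\tau\in F$ and
$\delta>0$. Take $\sigma$ and $\theta$ as in Lemma \ref{lemma:face}, and
take $h\in H$ with $\tau(h)=\delta$. For any $h'\in H$, the number
$t=\tau(h-mh')$ lies in $\delta(1+m\bZ)$, so $|t|\ge\delta$. Since
$\sigma(h-mh')=-t/\theta$, one of $\tau$ and $\sigma$ is at most
$-\min\{\delta,\delta/\theta\}$ at $h-mh'$. This bound does not depend on
$h'$, so $(B_m)$ fails.
\end{proof}

\section{An auxiliary result on periodic functions}
\label{sec:aux}

The Fourier coefficients of a continuous $\bZ^n$-periodic function $g$ on
$\bR^n$ are
\[
 a_k(g)=\int_{[0,1]^n}g(x)e^{-2\pi i\,k\cdot x}\,dx
 \qquad(k\in\bZ^n).
\]
Two classical facts will be used. First, if $a_k(g)=0$ for all $k\neq0$,
then $g$ is constant; this follows from the uniform density of
trigonometric polynomials \cite[Chapter VII, \S1]{SW}. Second, a point
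outside a nonempty compact convex subset of $\bR^n$ is strictly separated
from it by a linear functional \cite[\S11]{R}.

\begin{prop}
\label{prop:aux}
Let $Y$ be a subgroup of $\bR^n$ containing $\bZ^n$, and let
$K\subseteq\bR^n$ be compact and convex, with $0\in K$. At least one of
the following holds.
\begin{itemize}
\item[(i)] For each $x\in\bR^n$ and $\epsilon>0$, some $y\in Y$ satisfies
$\xi\cdot(x-y)\ge-\epsilon$ for all $\xi\in K$.
\item[(ii)] There are $k\in\bZ^n\setminus\{0\}$ and $c>0$ such that
$k\cdot Y\subseteq\bZ$ and both $ck$ and $-ck$ lie in $K$.
\end{itemize}
\end{prop}

\begin{proof}
Define
\[
 p(v)=\max_{\xi\in K}\,(-\xi\cdot v)
 \quad\text{and}\quad
 f(x)=\inf_{y\in Y}p(x-y).
\]
The function $p$ is nonnegative, continuous, subadditive and positively
homogeneous. Hence $f(0)=0$ and
\begin{equation}
\label{eq:lip}
 f(x+v)\le f(x)+p(v)\qquad(x,v\in\bR^n).
\end{equation}
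It follows that $|f(x+v)-f(x)|\le\max\{p(v),p(-v)\}$, so $f$ is
continuous. It is also invariant under translation by $Y$, and in
particular it is $\bZ^n$-periodic.

Statement (i) says that $f=0$. Suppose that it fails. Then $f$ is not
constant, so $a:=a_k(f)\neq0$ for some $k\in\bZ^n\setminus\{0\}$. The
translate $x\mapsto f(x+v)$ has $k$th coefficient
$e^{2\pi i\,k\cdot v}a$. For $v\in Y$ this translate is $f$ itself, and
therefore $k\cdot Y\subseteq\bZ$.

Now take any $v\in\bR^n$. By \eqref{eq:lip}, the function
\[
 g(x)=p(v)+f(x)-f(x+v)
\]
is nonnegative, so $|a_k(g)|\le a_0(g)$. Since $f$ and its translate have
the same mean, this inequality reads
\[
 \bigl|1-e^{2\pi i\,k\cdot v}\bigr|\,|a|\le p(v).
\]
Replace $v$ by $tv$ with $t>0$, divide by $t$, and let $t\to0$. With
$c=2\pi|a|>0$, we obtain
\begin{equation}
\label{eq:two}
 c\,|k\cdot v|\le p(v)\qquad(v\in\bR^n).
\end{equation}
If one of the points $\eta=\pm ck$ were outside $K$, separation would give
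a vector $v$ with $\eta\cdot v<\min_{\xi\in K}\xi\cdot v=-p(v)$, contrary
to \eqref{eq:two}. So (ii) holds.
\end{proof}

\section{Sufficiency in finite dimension}
\label{sec:suf}

We return to the notation of section \ref{sec:traces}. Together with
Theorem \ref{thm:nec}, the next statement proves Theorem C, and hence
Theorem B.

\begin{thm}
\label{thm:suf}
If $\bR\widehat H$ has finite dimension and $(D)$ holds, then $H$
satisfies $(B_m)$ for every $m\ge2$.
\end{thm}

\begin{proof}
We may assume that $\widehat H\neq\{0\}$. Take $h_1,\dots,h_n\in H$ whose
images $\widehat h_1,\dots,\widehat h_n$ form a basis of $\bR\widehat H$,
and use this basis to identify $\bR\widehat H$ with $\bR^n$. Then
$\widehat H$ becomes a subgroup $Y$ containing $\bZ^n$, and the value of
$x\in\bR\widehat H$ at $\tau\in S$ is $\psi(\tau)\cdot x$, where
$\psi(\tau)=(\tau(h_1),\dots,\tau(h_n))$. As $\psi$ is continuous and
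affine, the set
\[
 K=\{\lambda\psi(\tau)\mid 0\le\lambda\le1,\ \tau\in S\}
\]
is compact and convex, and it contains $0$.

Suppose that $Y$ and $K$ satisfy (ii) of Proposition \ref{prop:aux}. Write
$ck=\lambda\psi(\tau)$ and $-ck=\mu\psi(\sigma)$ with $\tau,\sigma\in S$
and $\lambda,\mu\in[0,1]$. Since $ck\neq0$, we have $\lambda,\mu>0$. The
homomorphism $\tau+(\mu/\lambda)\sigma$ vanishes on $H$, so $\tau\in F$ by
Lemma \ref{lemma:face}. But
\[
 \tau(H)=\psi(\tau)\cdot Y=(c/\lambda)\,k\cdot Y\subseteq(c/\lambda)\bZ,
\]
and this group is nonzero because $\psi(\tau)\neq0$. This contradicts
$(D)$.

Thus (i) holds. Given $h\in H$ and $\epsilon>0$, apply it to
$x=\widehat h/m$, with $\epsilon/m$ in place of $\epsilon$. Since
$\psi(S)\subseteq K$, we get $h'\in H$ with
$\widehat h/m-\widehat{h'}\ge-\epsilon/m$ on $S$, which is $(B_m)$.
\end{proof}

Theorem A comes from the same proposition. For a nonzero subgroup $H$ of
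$\bR^n$, identify $\bR H$ with $\bR^d$ through a basis contained in $H$,
and take $Y=H$ and $K$ the closed unit ball of $\bR^d$. Then (i) says that
$H$ is dense in $\bR H$, while (ii) provides a linear functional whose
values on $H$ form a nonzero discrete group. This gives the ``if'' part,
and the ``only if'' part follows from the continuity of linear
functionals.

\begin{thebibliography}{BCCZ}

\bibitem[Av]{Av}
G.~Averkov, A proof of Lov\'asz's theorem on maximal lattice-free sets,
arXiv:1110.1014.

\bibitem[Ba]{Ba}
W.~Banaszczyk, New bounds in some transference theorems in the geometry of
numbers, \emph{Math. Ann.} \textbf{296} (1993), 625--635.

\bibitem[BCCZ]{BCCZ}
A.~Basu, M.~Conforti, G.~Cornu\'ejols and G.~Zambelli, Maximal
lattice-free convex sets in linear subspaces, \emph{Math. Oper. Res.}
\textbf{35} (2010), 704--720; arXiv:1701.06543.

\bibitem[BeH]{BeH}
S.~Bezuglyi and D.~Handelman, Measures on Cantor sets: the good, the ugly,
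the bad, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 6247--6311.

\bibitem[G]{G}
K.~R.~Goodearl, \emph{Partially ordered abelian groups with
interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem[HR]{HR}
D.~Handelman and D.~Roy, One-sided approximation in affine function
spaces, \emph{New York J. Math.} \textbf{25} (2019), 374--395;
arXiv:1508.00195.

\bibitem[Ka]{Ka}
Y.~Katznelson, \emph{An introduction to harmonic analysis}, 3rd ed.,
Cambridge Univ. Press, 2004.

\bibitem[Kh]{Kh}
A.~Ya.~Khinchin, A quantitative formulation of the approximation theory of
Kronecker (Russian), \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{12}
(1948), 113--122.

\bibitem[R]{R}
R.~T.~Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[SW]{SW}
E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on
Euclidean spaces}, Princeton Univ. Press, 1971.

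\bibitem[W]{W}
H.~Weyl, \"Uber die Gleichverteilung von Zahlen mod.\ Eins,
\emph{Math. Ann.} \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
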